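\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Prescribed singularities on a prescribed surface]{Differentials with
prescribed singularities on a prescribed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian differential, $k$-differential, Residue, Moduli of curves}

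\begin{document}

\begin{abstract}
Gendron and Tahar proved that in genus $g\geq2$ all admissible orders and
$k$-residues of a meromorphic $k$-differential occur on some Riemann surface.
We compute the dimension of the locus of surfaces on which they occur, for every
$k\geq1$, all orders, all residues and every set of marked singularities. It is
the largest dimension that a parameter count allows, with three exceptions among
holomorphic quadratic differentials in genus two (Theorem~\ref{thm:general}).
This gives a necessary and sufficient condition for existence on a general
pointed surface. In particular, it gives a sharp Mittag-Leffler theorem with
prescribed multiplicities of zeros. We also show that $7g-2$ zeros suffice on
every Riemann surface, and that $2g+4$ suffice in two large families of cases
(Theorem~\ref{thm:every}).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

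\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. A
\emph{$k$-differential} is a nonzero meromorphic section of $K^{\otimes k}$. It
is \emph{primitive} if it is not a power of a $k'$-differential with $k'<k$. Its
germ at a point is determined up to a change of coordinate by its \emph{order}
and its \emph{$k$-residue}. The latter is defined when the order is a negative
multiple of $k$, as the $k$-th power of the residue of a local $k$-th root.

Gendron and Tahar \cite[Th\'eor\`eme~1.1]{GT} showed that for $g\geq2$, in the
presence of a singularity of order at most $-k$, these local invariants satisfy
only the obvious constraints. They construct the differential by gluing flat
pieces, so the Riemann surface is an output of the construction. The theorems of
Riemann--Roch and Mittag-Leffler work on a surface given in advance, with poles
at given points, but they do not let us choose the multiplicities of all the
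zeros. We study the problem that combines the two points of view.

\begin{center}
\emph{Given orders and residues, when does a given Riemann surface carry a
primitive\\ $k$-differential with these invariants, some singularities lying at
given points?}
\end{center}

\subsection{Definitions}
Fix $g\geq2$, $k\geq1$ and a tuple $\mu=(m_1,\dots,m_N)$ of nonzero integers
with sum $k(2g-2)$. An index $j$ is \emph{residual} if $m_j=-k\ell_j$ for an
integer $\ell_j\geq1$, and \emph{ordinary} otherwise. The ordinary singularities
are thus the zeros and the poles of order not divisible by $k$. We write $\cP$
and $\cZ$ for the sets of residual and ordinary indices, and put $p=|\cP|$ and
$n=|\cZ|$.

A tuple $R\in\CC^{\cP}$ is \emph{admissible} if $R_j\neq0$ whenever $\ell_j=1$
and, when $k=1$, if moreover $\sum R_j=0$. We allow $p=0$, and then $R=0$. The
\emph{isoresidual locus}
\[
\F(\mu,R)\subset\M_{g,N}
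\]
consists of the pointed surfaces $(X,z_1,\dots,z_N)$ that carry a primitive
$k$-differential with divisor $\sum m_iz_i$ and $k$-residues $R$. When it is not
empty, its dimension is $2g-3+n+\eps$ (Lemma~\ref{lem:dim}), where
\[
\eps=\begin{cases}
2&\text{if $k=1$ and $R\neq0$,}\\
0&\text{if $k\geq2$ and $R=0$,}\\
1&\text{otherwise.}
\end{cases}
\]
For $S\subset\{1,\dots,N\}$, let $\pi_S\colon\M_{g,N}\to\M_{g,S}$ forget the
points $z_i$ with $i\notin S$.

\subsection{General Riemann surfaces}
The theorem of Gendron and Tahar says that $\F(\mu,R)$ is not empty. Our main
result says that all its projections are as large as possible.

\begin{thm}\label{thm:general}
Let $g\geq2$ and $k\geq1$. For every $\mu$, every admissible $R$ and every $S$,
\[
\dim\pi_S\bigl(\F(\mu,R)\bigr)=\min\bigl(2g-3+n+\eps,\ 3g-3+|S|\bigr),
\]
except when $g=k=2$ and, up to reordering, one of the following holds:
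\begin{enumerate}[i)]
\item $\mu=(4)$ or $\mu=(3,1)$, where the locus is empty;
\item $\mu=(2,1,1)$ and $S=\{1\}$, where the image has dimension $3$.
\end{enumerate}
Outside these cases, a general $S$-pointed surface carries a primitive
$k$-differential with invariants $(\mu,R)$, whose singularities indexed by $S$
are the marked points, if and only if
\begin{equation}\label{eq:criterion}
n+\eps\geq g+|S|.
\end{equation}
\end{thm}

No genericity is assumed of the residues, and $S$ may contain both zeros and
poles. The theorem computes the dimension of the whole image. It makes no claim
about each component: a hyperelliptic component can have a smaller image.

\subsection{Arbitrary Riemann surfaces}
With more ordinary singularities, no surface needs to be excluded. The bound is
independent of $k$, of the orders and of the number of residues.

\begin{thm}\label{thm:every}
Let $g\geq2$, $k\geq1$ and let $R$ be admissible. Every compact Riemann surface
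of genus $g$ carries a primitive $k$-differential with invariants $(\mu,R)$ in
each of the following cases:
\begin{enumerate}[i)]
\item $n\geq7g-2$;
\item $n\geq2g+4$, $k=1$ and $R\neq0$;
\item $n\geq2g+4$ and at least three orders are not divisible by $k$.
\end{enumerate}
\end{thm}

Unlike \eqref{eq:criterion}, these bounds are not claimed to be optimal. The
bound in i) cannot be lowered below $2g-3$ for $g\geq3$, because a hyperelliptic
curve has no holomorphic abelian differential with one triple zero and $2g-5$
simple zeros. We do not know its best value.

\subsection{Applications}
Theorem~\ref{thm:general} gives the following two statements, on taking
$S=\emptyset$ and $S=\cP$ respectively.

\begin{cor}
Let $g\geq2$ and suppose that some $m_i\leq-k$. Admissible invariants $(\mu,R)$
are realized by a primitive $k$-differential on a general surface of genus $g$
if and only if $n\geq g-\eps$. Otherwise the surfaces realizing them form a
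locus of codimension exactly $g-\eps-n$ in $\M_g$.
\end{cor}

\begin{cor}[Mittag-Leffler with multiplicities]
Let $g\geq2$ and $p\geq1$. Let $a_1,\dots,a_n$ and $b_1,\dots,b_p$ be positive
integers with $\sum a_i-\sum b_j=2g-2$, and let $R$ be admissible. A general
pointed surface $(X,P_1,\dots,P_p)$ carries an abelian differential with poles
of order $b_j$ and residue $R_j$ at the $P_j$, and with zeros of orders
$a_1,\dots,a_n$, if and only if
\[
n\geq g+p-2\quad\text{when }R\neq0,\qquad n\geq g+p-1\quad\text{when }R=0.
\]
\end{cor}

\subsection{Relation to other work}
The results of \cite{GT} were completed, and refined to components of strata, in
\cite{GT1,GT2,GT3}. The surface is not prescribed there. When no residue is
prescribed and no point is marked, the dimension of the image in $\M_g$ was
computed for each component by Gendron \cite{Gen} for holomorphic abelian
differentials, and by Bud \cite{Bud} for meromorphic abelian differentials and
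quadratic differentials of finite area; see also \cite{Bar}. For divisors with
prescribed multiplicities in linear series on a general curve, see
\cite{Ung,Far}.

Several of our tools are borrowed. Specializing to a rational curve with cusps
is the method of Eisenbud and Harris \cite{EH} in Brill--Noether theory. The
operator $\alpha\mapsto\omega\,d(\alpha/\omega)$ comes from the deformation
theory of strata \cite{Pol,BCGGM}. Breaking up a zero goes back to \cite{KZ},
and the insertion of small spheres in Section~\ref{sec:every} is modelled on the
smoothing of twisted differentials in \cite{BCGGM}. We also use Schiffer
variations \cite{Gar} and the genus zero existence theorems of Gendron and
Tahar. We do not use their results in positive genus.

\subsection{Organization of the article}
To prove Theorem~\ref{thm:general} we start from a rational curve with $g$
singular points, at most two of them nodes and the others cusps. On it we place
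a differential whose ordinary singularities have merged, and then we separate
them. A drop in the rank of $\pi_S$ produces quadratic differentials on $\PP^1$
that vanish to high order at the merged point. Counting degrees bounds the
number of such differentials, and the bound is exactly the one required.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:general} proves
Theorem~\ref{thm:general}. Section~\ref{sec:every} proves
Theorem~\ref{thm:every}, whose case i) relies on Theorem~\ref{thm:general} with
$S\neq\emptyset$.

\subsection{Conventions}
We put $a_i=m_i/k$ and $\zeta=e^{2i\pi/k}$. The symbol $[P]$ equals $1$ if the
statement $P$ holds and $0$ otherwise, so that $\eps=[k=1]+[R\neq0]$. We write
$\rho_j$ for a chosen $k$-th root of $R_j$, and $r_j$ for the residue of a local
$k$-th root of a varying differential. ``General'' means outside a proper
Zariski closed set, which may depend on $\mu$ and $R$. Local statements about
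moduli spaces are understood in orbifold charts.

\section{Toolbox}\label{sec:tools}

\subsection{Isoresidual loci}

\begin{lem}\label{lem:dim}
The locus $\F(\mu,R)$ is locally closed and algebraic. It is empty or of pure
dimension $2g-3+n+\eps$. For $k\geq2$ the functions $r_j$ have independent
differentials on the stratum of primitive $k$-differentials of type $\mu$.
\end{lem}

\begin{proof}
The $k$-residues are algebraic functions on the stratum. By
\cite[Section~2]{BCGGM}, the stratum is smooth of dimension $2g-2+N$, or
$2g-1+N$ for holomorphic abelian differentials. Local coordinates are given by
the class of the $k$-th root in an eigenspace of
$H^1(\widehat X\setminus\widehat P,\widehat Z;\CC)$. Here $\widehat X$ is the
canonical cyclic cover, which is connected, $\widehat P$ is the set of poles of
the root, and $\widehat Z$ consists of the other points above the singularities.

The residue map from this cohomology group to $\CC^{\widehat P}$ is equivariant,
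and its image is the space of vectors with sum zero. An eigenvector for a
nontrivial character always has sum zero. So the $r_j$ are independent linear
coordinates when $k\geq2$, and satisfy only $\sum r_j=0$ when $k=1$. The
differentials with $k$-residues $R$ therefore form a locus of pure dimension
$2g-2+n+[k=1]$. Its map onto $\F(\mu,R)$ is injective if $R\neq0$ and has fibres
$\CC^*$ if $R=0$.
\end{proof}

We shall use two elementary facts. First, in a family of pointed surfaces along
which $\sum m_iz_i\sim kK$, a differential with this divisor can locally be
chosen to vary holomorphically, even if the points collide. Second, let
$\delta=\gcd(k,m_1,\dots,m_N)$ and suppose that the $z_i$ are distinct and
satisfy
\begin{equation}\label{eq:prim}
\sum\frac{m_i}{\delta}\,z_i\sim\frac k\delta\,K+\cN,\qquad
\cN\in\Pic^0(X)\text{ of order exactly }\delta.
\end{equation}
Then the $k$-differential with divisor $\sum m_iz_i$ is primitive. Indeed, if it
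is a $d$-th power, then $d$ divides $\delta$ and $(\delta/d)\cN$ is trivial.

\subsection{Existence in genus zero}

\begin{thm}[Gendron--Tahar]\label{thm:sphere}
Given orders with sum $-2k$ and admissible $k$-residues, there is a
$k$-differential on $\PP^1$ with these invariants in each of the following
cases.
\begin{enumerate}[i)]
\item We have $k=1$, there is a single zero, the residues are not all zero, and
either some pole is not simple or the residues span $\CC$ over $\mathbf R$.
\item At least three orders are not divisible by $k$.
\item The orders are $(m,-k,\dots,-k,m')$ with $m>0$, $m'<-k$ and $k\nmid m$.
\end{enumerate}
\end{thm}

Case i) is contained in \cite[Th\'eor\`eme~1.2]{GT1}. For primitive
differentials, ii) is \cite[Th\'eor\`eme~1.3]{GT2} and
\cite[Th\'eor\`eme~1.4]{GT3}; note that for $k=2$ the number of odd orders is
even. Case iii) is contained in \cite[Th\'eor\`eme~1.5]{GT2} and
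\cite[Th\'eor\`eme~1.5]{GT3}. If $k$ and the orders have greatest common divisor
$\delta>1$, apply these results to $k/\delta$ and take the $\delta$-th power.

\subsection{Variation of residues on the sphere}
Consider a possibly multivalued form
\[
\omega=w(x)\,dx,\qquad w=c\prod_i(x-x_i)^{a_i}\prod_j(x-y_j)^{-\ell_j},
\]
where $c\neq0$, the $a_i$ are nonzero rational numbers and the $\ell_j$ are
positive integers. The $y_j$ are distinct from each other and from the $x_i$,
but the $x_i$ may coincide. Fix a branch of $w$ near each $y_j$, taking the same
branch everywhere if $w$ is single-valued. The residue $r_j$ at $y_j$ is then
locally a holomorphic function of $c$, the $x_i$ and the $y_j$.

For a vector $\gamma=(\gamma_j)$, put $r_\gamma=\sum\gamma_jr_j$. Let $A_\gamma$
be the sum over $j$ of the principal parts of $\gamma_jw$ at $y_j$, and define
the rational quadratic differential
\[
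q_\gamma=\Bigl(A_\gamma'-\frac{w'}{w}A_\gamma\Bigr)dx^2 .
\]

\begin{lem}\label{lem:var}
\begin{enumerate}[a)]
\item We have
\[
c\,\partial_cr_\gamma=-\Res_\infty(A_\gamma dx),\quad
\partial_{x_i}r_\gamma=a_iA_\gamma(x_i),\quad
\partial_{y_j}r_\gamma=-\ell_j\,(A_\gamma-\gamma_jw)(y_j).
\]
\item The differential $q_\gamma$ is holomorphic away from the $x_i$, the $y_j$
and $\infty$. Its order at $x_i$ is at least $\ord_{x_i}A_\gamma-1$. At $y_j$ it
has at most a simple pole, and no pole if $\partial_{y_j}r_\gamma=0$. If
$\partial_cr_\gamma=0$, it has at most a simple pole at $\infty$, and no pole
there if moreover $\sum a_i-\sum\ell_j=-2$.
\item If $q_\gamma=0$ and $\gamma\neq0$, then $w$ is a constant multiple of
$A_\gamma$. In particular $w$ is single-valued and all the $\gamma_j$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
The function $E_j=A_\gamma-\gamma_jw$ is holomorphic at $y_j$. We have
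\[
c\,\partial_cw=w,\qquad \partial_{x_i}w=-\frac{a_iw}{x-x_i},\qquad
\partial_{y_j}w=\frac{\ell_jw}{x-y_j}.
\]
Part a) is now the residue theorem for $A_\gamma dx$, $A_\gamma dx/(x-x_i)$ and
$A_\gamma dx/(x-y_j)$, the last two being regular at infinity.

Near $y_j$ we have $q_\gamma=(E_j'-E_jw'/w)dx^2$. Since $w'/w$ has only simple
poles, this and the definition of $q_\gamma$ give b) at finite points. If
$\partial_cr_\gamma=0$, then $A_\gamma=Cx^{-2}+O(x^{-3})$. With
$\theta=\sum a_i-\sum\ell_j$ we get
$q_\gamma=\bigl(-(2+\theta)Cx^{-3}+O(x^{-4})\bigr)dx^2$, which proves b) at
infinity. Finally $q_\gamma=w\,(A_\gamma/w)'dx^2$, which gives c).
\end{proof}

\begin{cor}\label{cor:subm}
The differentials $dr_j$ are linearly independent, unless $\omega$ is
single-valued and holomorphic at infinity. In that case the only possible
relation is $\sum dr_j=0$.
\end{cor}

\begin{proof}
If $dr_\gamma=0$, then $q_\gamma$ has at most one simple pole on $\PP^1$, so it
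vanishes. Moreover $A_\gamma dx$ is holomorphic at infinity. Apply
Lemma~\ref{lem:var}\,c).
\end{proof}

\section{Differentials on a general surface}\label{sec:general}

Until Section~\ref{sec:conclusion} we exclude the case where $g=k=2$ and all the
$m_i$ are positive. We put
\[
e=e(S)=n+\eps-g-|S|.
\]
This is the expected dimension of the fibres of $\pi_S$ on $\F(\mu,R)$.

\subsection{A model on the sphere}
Given $0\leq h\leq g$, consider the forms
\begin{equation}\label{eq:form}
\omega=c\,\frac{\prod_{i\in\cZ}(x-z_i)^{a_i}}
{\prod_{j\in\cP}(x-z_j)^{\ell_j}\ \prod_{l=1}^h(x-u_l)(x-v_l)\
\prod_{l=h+1}^g(x-u_l)^2}\,dx .
\end{equation}
The exponents add up to $-2$, so $\omega$ is regular and nonzero at infinity. We
apply Lemma~\ref{lem:var} with the points of the numerator as the $x_i$ and
those of the denominator as the $y_j$. Writing $r(y)$ for the residue at $y$, we
impose
\begin{equation}\label{eq:system}
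\begin{aligned}
r(z_j)&=\rho_j&&(j\in\cP),\\
r(v_l)+\zeta\,r(u_l)&=0&&(l\leq h),\\
r(u_l)&=0&&(l>h).
\end{aligned}
\end{equation}
The pairs $u_l,v_l$ will become nodes, and the other points $u_l$ will become
cusps.

\begin{lem}\label{lem:model}
For suitable choices of $h$, of the roots $\rho_j$ and of branches, the system
\eqref{eq:system} has a solution in which the ordinary points $z_i$ occupy
exactly $\nu$ positions, with
\begin{equation}\label{eq:balance}
h+\nu=3-\eps.
\end{equation}
Moreover either $\nu=1$, or $\nu=k=2$ and $\omega$ is not single-valued.
\end{lem}

We call this solution the \emph{model}.

\begin{proof}
We first try $\nu=1$ and $h=2-\eps$. Then $\omega$ is an abelian differential
with a single zero, of order $2g-2+\sum\ell_j$. We prescribe its residues at the
pairs $u_l,v_l$ as follows.
\begin{itemize}
\item If $k=1$ and $R\neq0$, then $h=0$ and there is nothing to choose.
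\item If $k=1$ and $R=0$, take $(1,-1)$.
\item If $k\geq2$ and $R\neq0$, choose the roots so that $\sum\rho_j\neq0$. This
is possible because a nonzero $\rho_j$ can be multiplied by $\zeta$. Take
$(\lambda,-\zeta\lambda)$ with $\lambda=\sum\rho_j/(\zeta-1)$.
\item If $k\geq2$ and $R=0$, take $(1,-\zeta)$ and $(-1,\zeta)$.
\end{itemize}
In each case the residues have sum zero, are not all zero, and are nonzero at
the simple poles. There is a non-simple pole unless $g=h=2$ and $p=0$. In that
case the residues span $\CC$ over $\mathbf R$ if $k\geq3$. So
Theorem~\ref{thm:sphere}\,i) provides the model unless $g=k=2$ and $p=0$.

In this last case some order is negative by our standing assumption, and it is
odd since $p=0$. Call it $-b$. Take $h=1$ and $\nu=2$, with this singularity at
one position and all the others at the second. Up to a change of coordinate we
look for
\[
\omega^2=\frac{x^{-b}\,dx^2}{(x-1)^4(x-u)^2(x-v)^2}.
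\]
Put $s=1/(1-u)$, $t=1/(1-v)$ and $f(s)=s^{b+4}/(s-1)^b$. The residue at $1$
vanishes if and only if $s+t=-b/2$. The $2$-residues at $u$ and $v$ agree if and
only if $f(s)=f(t)$, and then the branches can be chosen so that
\eqref{eq:system} holds.

Write $s=\sigma-b/4$ and $t=-\sigma-b/4$, and consider the polynomial
\[
G(\sigma)=s^{b+4}(t-1)^b-t^{b+4}(s-1)^b=(s-1)^b(t-1)^b\bigl(f(s)-f(t)\bigr).
\]
Since $f'/f=(4s-b-4)/(s(s-1))$ does not vanish at $-b/4$, the root $\sigma=0$ of
$G$ is simple. Expanding at infinity gives
\[
f(s)-f(t)=\tfrac1{12}\,b(b+2)(b+4)\,\sigma+O(1/\sigma).
\]
So $G$ has degree $2b+1\geq3$, and hence a nonzero root. The first expression
for $G$ shows that it does not vanish when $s$ or $t$ is $0$ or $1$. Thus this
root gives distinct points $u,v\notin\{0,1,\infty\}$.
\end{proof}

\subsection{Separating the ordinary singularities}
When $k=1$, the residue theorem makes one equation of \eqref{eq:system}
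redundant. We delete the equation at one residual point if $p\geq1$. If $p=0$,
then $h=1<g$ and we delete the equation at $u_g$. In all cases we are left with
\[
E=p+g-[k=1]
\]
equations. We call $c$ and the $z_i$ with $i\notin S$ the \emph{free variables}.

\begin{prop}\label{prop:rank}
Arbitrarily near the model there is a solution of \eqref{eq:system}, with all
the $z_i$ distinct, at which the following hold.
\begin{enumerate}[a)]
\item The $E$ equations have independent differentials.
\item For every $S$, the kernel of their Jacobian matrix with respect to the
free variables has dimension at most $\max(e,0)+[R=0]$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to constants, the linear combinations of the $E$ equations are the functions
$r_\gamma$ with $\gamma$ in a space $\Gamma$ of dimension $E$. This space is
defined by $\gamma(u_l)=\zeta\gamma(v_l)$ for $l\leq h$ and, when $k=1$, by the
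vanishing of $\gamma$ at the point whose equation was deleted.

At the model, the map $\gamma\mapsto q_\gamma$ is injective on $\Gamma$. To see
this, use Lemma~\ref{lem:var}\,c). If $\nu=2$, the form is not single-valued. If
$\nu=1$, then $\Gamma$ contains no nonzero constant vector: for $k=1$ one entry
vanishes, and for $k\geq2$ we have $h\geq1$ and $\zeta\neq1$.

Let $\gamma\in\Gamma$, and suppose that at the model the derivatives of
$r_\gamma$ with respect to $c$ and to all points of the denominator of
\eqref{eq:form} vanish. By Lemma~\ref{lem:var}\,b), $q_\gamma$ has at most
$\nu\leq2$ simple poles. Hence $q_\gamma=0$ and $\gamma=0$. This proves a) near
the model. By the implicit function theorem, it also shows that there are
solutions for all nearby positions of the ordinary points, and in particular for
distinct positions.

Fix $S$, and put $n'=|\cZ\setminus S|$ and $p'=|\cP\cap S|$, so that
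$e=n'-p'+\eps-g$. At a solution, let $C\subset\Gamma$ be the space of $\gamma$
such that all derivatives of $r_\gamma$ in the free variables vanish. We claim
that
\begin{equation}\label{eq:coker}
\dim C\leq\max(-e,0)
\end{equation}
at every solution with distinct points that is close enough to the model.

Suppose not, and take a sequence of counterexamples tending to the model. After
extraction, the spaces $C$ converge in a Grassmannian to a space
$C_0\subset\Gamma$ of dimension greater than $\max(-e,0)$. For $\gamma\in C$,
the function $A_\gamma$ vanishes at the $n'$ distinct points $z_i$ with
$i\in\cZ\setminus S$, by Lemma~\ref{lem:var}\,a). These points stay away from
the poles of $A_\gamma$. If $n'_o$ of them tend to the position $o$, then for
$\gamma\in C_0$ the function $A_\gamma$ of the model vanishes to order at least
$n'_o$ at $o$. The vanishing of the other derivatives also passes to the limit.

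By Lemma~\ref{lem:var}\,b), for $\gamma\in C_0$ the differential $q_\gamma$ has
order at least $n'_o-1$ at each of the $\nu$ positions $o$. It has at most
simple poles at the $p'$ residual points in $S$ and at the $g+h$ points
$u_l,v_l$, and it is holomorphic elsewhere. It is therefore a section of a line
bundle on $\PP^1$ of degree
\[
-4+(\nu-n')+p'+g+h=-e-1,
\]
where we used \eqref{eq:balance}. The space of such sections has dimension
$\max(-e,0)$. This contradicts the injectivity of $\gamma\mapsto q_\gamma$ and
proves \eqref{eq:coker}.

The number of free variables minus $E$ is
\[
1+n'+(p-p')-E=e+[R=0].
\]
The kernel in b) has dimension $e+[R=0]+\dim C$. So b) follows from
\eqref{eq:coker}, since there are finitely many sets $S$.
\end{proof}

\subsection{Smoothing the nodes and the cusps}

\begin{prop}\label{prop:smooth}
There is a point of $\F(\mu,R)$ at which, for every $S$, the fibre of the
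restriction of $\pi_S$ to $\F(\mu,R)$ has local dimension at most $\max(e,0)$.
\end{prop}

\begin{proof}
We work near the solution given by Proposition~\ref{prop:rank}.

\emph{The family.} Form a curve of arithmetic genus $g$ from $\PP^1$ by
identifying $u_l$ with $v_l$ for $l\leq h$, and creating an ordinary cusp at
$u_l$ for $l>h$. Replace small neighbourhoods of the nodes by $\{UV=t\}$ and of
the cusps by $\{V^2=U^3+t\}$. We obtain a proper flat family $\pi$ of integral
Gorenstein curves with parameters $(t,u,v,z)$, whose fibres are smooth for
$t\neq0$. The coordinate $x$ is still defined outside these neighbourhoods, in
particular near $\infty$ and near the marked points.

Let $\omega_\pi$ be the relative dualizing sheaf, and put
$L=\omega_\pi^{\otimes k}(-\sum m_iz_i)$. For $t=0$, the sheaf $\omega_\pi$ is
generated at a node by a form with simple poles of opposite residues, and at a
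cusp by $dx/(x-u_l)^2$. So $\omega^k$ trivializes the pullback of $L$ to
$\PP^1$. It descends to a section of $L$ if and only if
\begin{equation}\label{eq:descent}
r(v_l)^k=(-r(u_l))^k\quad(l\leq h),\qquad r(u_l)=0\quad(l>h).
\end{equation}
At a cusp, the condition is that the derivative of
$\bigl((x-u_l)^2\omega/dx\bigr)^k$ vanish at $u_l$, and this derivative is a
unit times $r(u_l)$. Near our solution, the equations \eqref{eq:descent} agree
up to units with the last $g$ equations of \eqref{eq:system}.

\emph{The equations.} On the central fibre $L$ is trivial, so $h^0=1$ and
$h^1=g$. Locally, the cohomology of $L$ along the fibres is therefore computed,
compatibly with base change, by a complex
\[
\OO\xrightarrow{\ (\varphi_1,\dots,\varphi_g)\ }\OO^g .
\]
Over the subspace $H=\{\varphi=0\}$ the bundle $L$ has a nowhere vanishing
section. This is a holomorphic family of $k$-differentials $\xi$ with divisor
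$\sum m_iz_i$. Add the variable $c$ and normalize by
$\xi\sim c^kx^{-2k}dx^k$ at infinity, so that $\xi=\omega^k$ for $t=0$. The
residues $r_j$ of the local roots of $\xi$ close to $\omega$ are holomorphic on
$H$. Extend them to the ambient space, and consider the system
\begin{equation}\label{eq:family}
\varphi_1=\dots=\varphi_g=0,\qquad r_j=\rho_j\quad(j\in\cP).
\end{equation}

This system reduces to $E$ equations. If $k=1$ and $p\geq1$, delete the same
residue equation as before; on a smooth fibre it follows from the residue
theorem. If $k=1$ and $p=0$, then $L\subset\omega_\pi$, and $R^1\pi_*L$ surjects
onto $R^1\pi_*\omega_\pi\cong\OO$. This gives a linear relation among the
$\varphi_i$ with a unit coefficient, so one of them can be deleted.

The ideal $(\varphi_1,\dots,\varphi_g)$ is a Fitting ideal of $R^1\pi_*L$. Over
$t=0$, the normalization sequence presents this sheaf as the cokernel of the map
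$\OO\to\OO^g$ given by \eqref{eq:descent}. Hence the restriction of
\eqref{eq:family} to $t=0$ generates the same ideal as \eqref{eq:system}. In
particular, at our solution the differentials of the two systems span the same
space of linear forms on $\{t=0\}$.

By Proposition~\ref{prop:rank}\,a) and the implicit function theorem,
\eqref{eq:family} has an arc of solutions parametrized by $t$. For small
$t\neq0$ we obtain a smooth curve $X$ of genus $g$ and a $k$-differential $\xi$
on it with invariants $(\mu,R)$. By semicontinuity of rank, the bound of
Proposition~\ref{prop:rank}\,b) holds for \eqref{eq:family} at this point.

\emph{Primitivity.} There is nothing to prove if $k=1$. If $\nu=2$, then $k=2$
and $\xi$ has a singularity of odd order. Otherwise $h\geq1$, and $\omega$ is
single-valued outside a small disc containing the ordinary points. Near the
first node, $\xi=f\,(dU/U)^k$ for a holomorphic unit $f$ on the total space of
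the arc. Choose $f^{1/k}$ with value $r(u_1)$ at the node. We have $dU/U=-dV/V$
and $r(v_1)=-\zeta r(u_1)$. So for $t=0$ the root $f^{1/k}dU/U$ equals $\omega$
on one branch of the node and $\zeta^{-1}\omega$ on the other. For small $t$, a
root of $\xi$ therefore has monodromy $\zeta^{\pm1}$ along a loop passing once
through this neck. Hence $\xi$ is primitive.

\emph{The fibre.} Near our point, the fibre of $\pi_S$ is obtained by moving the
$z_i$ with $i\notin S$ on the fixed curve $X$. If such a configuration lies in
$\F(\mu,R)$, then for a suitable nearby $c$ each $r_j$ is a $k$-th root of $R_j$
close to $\rho_j$, hence equal to $\rho_j$. So it solves \eqref{eq:family}, and
it does so for all nearby $c$ if $R=0$. The solutions in the free variables have
local dimension at most $\max(e,0)+[R=0]$. Forgetting $c$ gives the stated
bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:conclusion}
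Put $d=2g-3+n+\eps$, so that $e=d-(3g-3+|S|)$. By Lemma~\ref{lem:dim}, the image
has dimension at most $\min(d,3g-3+|S|)$. By Proposition~\ref{prop:smooth} and
the theorem on the dimension of fibres, it has dimension at least
$d-\max(e,0)$, which is the same number. A constructible subset of full
dimension in $\M_{g,S}$ contains a dense Zariski open set. This gives the
criterion \eqref{eq:criterion}.

It remains to treat holomorphic quadratic differentials in genus two. The
divisor of such a differential is a sum of two fibres of the hyperelliptic map,
and the differential is primitive exactly when these fibres are distinct. Hence
$(4)$ and $(3,1)$ do not occur.

For $(2,2)$ the zeros are two Weierstra\ss{} points, and the image has dimension
$3$ for every $S$. For $(2,1,1)$ they are a Weierstra\ss{} point and a conjugate
pair. The image has dimension $4$ if $S$ contains a simple zero and $3$
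otherwise, so the formula fails only for $S=\{1\}$. For $(1,1,1,1)$ the zeros
form two conjugate pairs. Any two chosen zeros can be placed in different pairs,
so the image has dimension $3+\min(2,|S|)$. \qed

\section{Differentials on an arbitrary surface}\label{sec:every}

From now on $X$ is a fixed compact Riemann surface of genus $g\geq2$.

\subsection{Divisors with prescribed multiplicities}
For nonzero integers $m_1,\dots,m_M$, we call the map
$z\mapsto\OO(\sum m_iz_i)$ on $X^M$ the \emph{Abel--Jacobi map}. At a
configuration of distinct points, with $D=\sum z_i$, the cokernel of its
differential is dual to $H^0(K-D)$, and the kernel has dimension $h^0(D)-1$. In
particular the map is a submersion there if $M\geq2g-1$.

\begin{lem}\label{lem:AJ}
Let $M\geq2g+1$, let $L$ be a line bundle of degree $\sum m_i$, and let
$\Sigma\subset X$ be finite. There are distinct points $z_i\notin\Sigma$ with
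$\sum m_iz_i\sim L$.
\end{lem}

\begin{proof}
The Abel--Jacobi map is proper and generically submersive. So its fibre over $L$
is nonempty, of dimension at least $M-g$. Stratify the unwanted configurations
according to which points coincide with each other or with a given point of
$\Sigma$.

On one stratum, suppose that the points outside $\Sigma$ occupy $M_1$ positions
of nonzero total weight and $M_0$ positions of total weight zero. Then
$M_0+M_1\leq M-1$ and $2M_0+M_1\leq M$. By the theorems of Riemann--Roch and
Clifford, the kernel of the differential on this stratum has dimension at most
\[
M_0+\max(M_1-g,\,M_1/2)\leq\max(M-1-g,\,M/2)<M-g .
\]
So these strata do not cover the fibre.
\end{proof}

\subsection{Gathering the poles}

\begin{prop}\label{prop:gather}
Let $n\geq2g+4$. The surface $X$ carries a primitive $k$-differential with
invariants $(\mu,R)$ in each of the following cases:
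\begin{enumerate}[a)]
\item $k=1$, $R\neq0$ and some pole is not simple;
\item at least three orders are not divisible by $k$.
\end{enumerate}
\end{prop}

\begin{proof}
In case a) let $J=\cP$. In case b) let $J$ consist of $\cP$ and three indices
whose orders are not divisible by $k$. Theorem~\ref{thm:sphere}\,i) or ii) gives
distinct points $b_i^0\in\CC$ and a constant $c^0$ such that
\[
c^0\prod_{i\in J}(x-b_i^0)^{a_i}dx
\]
has residue $\rho_j$ at $b_j^0$ for $j\in\cP$, for suitable branches. If
infinity is a residual point, we give it any admissible $k$-residue.

Fix a point $o\in X$, a local coordinate centred at $o$, and $\cN$ as in
\eqref{eq:prim}. For $i\in J$, put $z_i=\tau b_i$ in this coordinate. At least
$2g+1$ indices lie outside $J$. For $\tau=0$, Lemma~\ref{lem:AJ} gives distinct
points $z_i\neq o$, $i\notin J$, satisfying \eqref{eq:prim}. The Abel--Jacobi
map is a submersion in these points, so they extend to solutions of
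\eqref{eq:prim} that are holomorphic in $(\tau,b)$ near $(0,b^0)$.

Near $o$, a root of the corresponding differential is
$U(x)\prod_{i\in J}(x-\tau b_i)^{a_i}dx$, where $U$ is a unit, holomorphic in
$(x,\tau,b)$. Normalize so that $U(0)=1$, and substitute $\tau x$ for $x$. Since
we may rescale the differential, it suffices to solve
\[
\Res_{x=b_j}\Bigl(c\,U(\tau x)\prod_{i\in J}(x-b_i)^{a_i}dx\Bigr)=\rho_j
\qquad(j\in\cP)
\]
for some small $\tau\neq0$. These equations hold at $(\tau,c,b)=(0,c^0,b^0)$. In
case b), Corollary~\ref{cor:subm} shows that their differentials in $(c,b)$ are
independent there. In case a), this holds after deleting one equation, which
follows from the others by the residue theorem on $X$. The implicit function
theorem gives the solution, and it is primitive by \eqref{eq:prim}.
\end{proof}

\subsection{Vanishing residues}
Let $k\geq2$. We call a differential on $X$ with $R=0$ \emph{transverse} if two
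conditions hold: the Abel--Jacobi map is a submersion at its configuration of
singularities, and the $r_j$ have independent differentials along the fibre of
that map.

\begin{prop}\label{prop:zero}
Suppose that $R=0$ is admissible and that at least $7g-4$ of the orders are
positive multiples of $k$. Then $X$ carries a primitive $k$-differential with
invariants $(\mu,0)$, which is transverse if $k\geq2$.
\end{prop}

\begin{proof}
We realize a signature with fewer zeros on surfaces close to $X$. We then break
up zeros so as to correct the complex structure.

\emph{Step 1: nearby surfaces.} Put $M=3g-2$. Choose $M$ disjoint pairs of zeros
of order divisible by $k$, and merge each pair to obtain a signature $\mu'$. Let
$S$ consist of the $M$ merged zeros and all singularities of order not divisible
by $k$. At least $g$ ordinary indices of $\mu'$ lie outside $S$. By
Theorem~\ref{thm:general}, $\pi_S(\F(\mu',0))$ is dense in $\M_{g,S}$.

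Mark $X$ by $S$, placing the merged zeros at general points $w_1,\dots,w_M$.
Choose primitive differentials $(X_t,\xi_t)$, $t=1,2,\dots$, with invariants
$(\mu',0)$, whose $S$-pointed surfaces converge to this one. After extraction
and scaling, all the singularities converge to points of $X$, and away from
these points $\xi_t$ converges to a nonzero meromorphic $k$-differential
$\xi_\infty$. Other singularities may converge to $w_i$, but their orders are
divisible by $k$ and their residues vanish.

On a small disc around $w_i$ we can thus write $\xi_t=(df_t)^k$ with $f_t$
meromorphic. With suitable constants, $f_t$ converges on the punctured disc to a
meromorphic function $f_\infty=y^\kappa$, where $\kappa$ is a nonzero integer
and $y$ is a coordinate centred at $w_i$. For a small $\varrho>0$ and large $t$,
the function $y_t=f_t^{1/\kappa}$ is a coordinate on a fixed annulus around
$\{|y|=\varrho\}$, and $y_t\to y$.

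\emph{Step 2: a rational function for each $w_i$.} Fix one large $t$. Glue the
disc of $X_t$ bounded by $\{|y_t|=\varrho\}$ to
$\{|y|\geq\varrho\}\cup\{\infty\}$. On the resulting sphere, $f_t$ and
$y^\kappa$ define a rational function $G$. Away from infinity, $(dG)^k$ has
exactly the singularities of $\xi_t$ that converge to $w_i$. Choose the
coordinate $x$ on the sphere so that
\[
y=G^{1/\kappa}=x+\beta/x+O(x^{-2}).
\]

We now break up the merged zero $x_0$ of $dG$, of order $a=a'+a''$, into zeros
of orders $a'$ and $a''$. Write $G=G(x_0)+v^{a+1}$ in a local coordinate $v$.
Remove a small $v$-disc and glue in a $\tilde v$-disc by
\[
v^{a+1}=(a+1)\int_0^{\tilde v}(s+a''\eta)^{a'}(s-a'\eta)^{a''}ds .
\]
For small $\eta\neq0$, the function $G$ extends to the new sphere and has the
two required critical points. The gluing map is
\[
v=\tilde v-C\eta^2/\tilde v+O(\eta^3),\qquad C=\frac{a\,a'a''}{2(a-1)}\neq0 .
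\]
Put $x_1=(dx/dv)(0)\neq0$. The normalized coordinate of the new sphere is
$x+Cx_1^2\eta^2/(x-x_0)+O(\eta^3)$, since this correction cancels the pole in
$\tilde v$. So $\beta$ becomes $\beta-Cx_1^2\eta^2+O(\eta^3)$, which is nonzero
for small $\eta\neq0$. Fix such an $\eta$. Denote the new function by $G_i$, its
exponent by $\kappa_i$ and its coefficient by $\beta_i\neq0$. These no longer
depend on $t$.

\emph{Step 3: correcting the complex structure.} For small $\sigma\in\CC^M$,
remove from $X_t$ the $M$ discs bounded by the curves $\{|y_t|=\varrho\}$. Glue
in $x$-discs by
\[
y_t=\sigma_i\,G_i^{1/\kappa_i}(x/\sigma_i)
=x+\beta_i\sigma_i^2/x+O(\sigma_i^3).
\]
This formula is holomorphic at $\sigma_i=0$. We get holomorphic maps
$\sigma\mapsto\Phi_t(\sigma)$ from a fixed polydisc to Teichm\"uller space,
also for $t=\infty$, with $\Phi_\infty(0)=X$. Since $X_t\to X$ and $y_t\to y$,
the maps $\Phi_t$ converge uniformly to $\Phi_\infty$.

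If all $\sigma_i$ are nonzero, $f_t$ extends over the $i$-th new disc as
$\sigma_i^{\kappa_i}G_i(x/\sigma_i)$. So for finite $t$ the surface
$\Phi_t(\sigma)$ carries a differential with invariants $(\mu,0)$. It is
primitive, because the monodromy of a $k$-th root is that of $\xi_t$.

Let $\theta_i\in H^1(X,T_X)$ be the class of the cocycle $y^{-1}\partial_y$
around $w_i$. In a chart centred at $X$, and with a suitable sign convention,
\[
\Phi_\infty(\sigma)=Q(\sigma)+O(|\sigma|^3),\qquad
Q(\sigma)=\sum_{i=1}^M\beta_i\sigma_i^2\theta_i .
\]
Under Serre duality, $\theta_i$ is a nonzero multiple of the evaluation of
quadratic differentials at $w_i$. As the $w_i$ are general, any $3g-3$ of the
$3g-2$ vectors $\theta_i$ form a basis. So $Q$ has a zero with all coordinates
nonzero, and $Q$ is a submersion there.

Such a zero persists under small uniform perturbations. The maps
$s^{-2}\Phi_\infty(s\sigma)$ tend to $Q(\sigma)$ as $s\to0$, so $\Phi_\infty$
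has a zero of the same kind. Hence so does $\Phi_t$ for large $t$. This gives a
point of $\F(\mu,0)$ above $X$ at which $\F(\mu,0)\to\M_g$ is a submersion.

\emph{Step 4: transversality.} Let $k\geq2$, and let $H\subset\M_{g,N}$ be the
stratum near this point. Since $N\geq2g-1$, the Abel--Jacobi map is a
submersion. So $H\to\M_g$ is a submersion, and its fibre $H_X$ is the
Abel--Jacobi fibre. By Step 3, $TH=T\F(\mu,0)+TH_X$. The $dr_j$ are independent
on $TH$ by Lemma~\ref{lem:dim}, and they vanish on $T\F(\mu,0)$. Hence they are
independent on $TH_X$.
\end{proof}

We also need one family of signatures with possibly fewer zeros.

\begin{lem}\label{lem:linear}
Let $k\geq2$. Suppose that $\mu$ consists of zeros of order $k$, residual poles
with $\ell_j\geq2$ (possibly none), and either no other entry or two negative
entries $m',m''$ not divisible by $k$. Then $X$ carries a transverse primitive
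$k$-differential with invariants $(\mu,0)$.
\end{lem}

\begin{proof}
Put $D=m'z'+m''z''$ with $z',z''$ general, or $D=0$ if these entries are absent.
With $\delta$ and $\cN$ as in \eqref{eq:prim}, choose a line bundle $B$ such
that
\[
\frac k\delta B+\frac1\delta D\sim\frac k\delta K+\cN .
\]
Its degree is $2g-2-\deg D/k$, and $h^1(B)=0$. We claim that $\cN$ can be chosen
so that the base divisor of $|B|$ is reduced and disjoint from $D$.

If $\deg B\geq2g$ there is no base point. If $\deg B=2g-1$, the base divisor is
empty or is a single point $x$ with $B\sim K+x$. If $x$ were $z'$ or $z''$, then
$m''(z'-z'')$ or $m'(z'-z'')$ would be principal, which is false for general
points.

If $D=0$, then $B=K+\cN$ with $\cN$ of order $k$. By Riemann--Roch, a double
base point $x$ forces $h^0(2x-\cN)=2$. Then $X$ is hyperelliptic and
$\cN\sim x-\bar x$, where $\bar x$ is the conjugate of $x$. For $k=2$ this gives
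$2x\sim2\bar x$, hence $x=\bar x$, which is absurd. For $k\geq3$, the map
$x\mapsto k(x-\bar x)$ pulls the theta divisor back to a class of degree
$4gk^2$, so at most $4gk^2$ points map to zero. The number of classes of exact
order $k$ is
\[
k^{2g}\prod_{q\mid k,\ q\text{ prime}}(1-q^{-2g})>\tfrac9{10}\,k^{2g}>4gk^2 .
\]
So some $\cN$ is not of the form $x-\bar x$, and the claim follows.

Fix distinct points $z_j$, $j\in\cP$, outside $D$. A section $s$ of
$B(\sum\ell_jz_j)$ defines the $k$-differential $s^k$, through
$B^{\otimes k}\cong K^{\otimes k}(-D)$. The $r_j$ are linear forms in $s$. Since
$h^1(B)=0$, the principal parts of $s$ are arbitrary. So the $r_j$ are
independent and, as $\ell_j\geq2$, a general section in their common kernel has
poles of order exactly $\ell_j$.

This kernel contains $H^0(B)$. By the claim and Bertini's theorem, its general
section has simple zeros, none of them on $D$. The resulting differential has
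invariants $(\mu,0)$ and is primitive by \eqref{eq:prim}. The zero divisor of
$s$ is nonspecial, so the Abel--Jacobi map is a submersion. Varying $s$ stays in
the Abel--Jacobi fibre and varies the $r_j$ independently. Thus the differential
is transverse.
\end{proof}

\subsection{Creating small residues}
Assign each pole of order $-k$ to a zero. Suppose that the zero $z_i$ receives
$s_i$ poles, with $m_i^\flat=m_i-ks_i>-k$. Let $\mu^\flat$ be obtained from
$\mu$ by deleting the poles of order $-k$, replacing $m_i$ by $m_i^\flat$, and
deleting the entries that become zero.

\begin{lem}\label{lem:small}
The surface $X$ carries a primitive $k$-differential with invariants $(\mu,R)$,
for every admissible $R$, in each of the following cases:
\begin{enumerate}[a)]
\item $k\geq2$ and $X$ carries a transverse primitive differential $\xi^\flat$
with invariants $(\mu^\flat,0)$;
\item $k=1$ and $\mu^\flat=(1,\dots,1)$.
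\end{enumerate}
\end{lem}

\begin{proof}
Consider case a). Mark distinct regular points $z_i$ of $\xi^\flat$ for the
indices with $m_i^\flat=0$, and fix a local coordinate near each $z_i$. For each
$i$ with $s_i>0$, put $\kappa_i=a_i-s_i+1>0$, and let $c_i^k$ be the leading
coefficient of $\xi^\flat$ at $z_i$. By Theorem~\ref{thm:sphere}\,i) or iii),
followed by a dilation, there are distinct nonzero numbers $b_{il}^0$ such that
\begin{equation}\label{eq:bubble}
c_i\,\frac{x^{a_i}\,dx}{\prod_{l=1}^{s_i}(x-b_{il})}
\end{equation}
has at $b=b^0$ the residues $\rho_j$ of the poles assigned to $z_i$.

This form has a pole at infinity. By Corollary~\ref{cor:subm}, its $s_i$
residues have independent differentials with respect to $c_i$, the position of
the zero and the $b_{il}$. The residues are invariant under translations and
homogeneous of degree $\kappa_i\neq0$ under dilations. So their differentials
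with respect to the $b_{il}$ alone are independent.

Choose a positive integer $m$ such that all the $m/\kappa_i$ are integers. Place
the poles assigned to $z_i$ at the points $z_i+\tau^{m/\kappa_i}b_{il}$. For
$\tau=0$ the divisor of type $\mu$ so obtained is a divisor of type $\mu^\flat$,
independent of $b$. By transversality, the condition that it be linearly
equivalent to $kK$ defines a manifold, on which $(\tau,b)$ are part of a
coordinate system. Let $\xi$ be a holomorphic family of differentials on this
manifold extending $\xi^\flat$.

Substitute $z_i+\tau^{m/\kappa_i}x$ for the local coordinate. Then a root of
$\tau^{-km}\xi$ takes the form \eqref{eq:bubble}, with $c_i$ replaced by a unit
that is holomorphic in all the variables and independent of $x$ for $\tau=0$. We
require that this form have the residues $\rho_j$. At the poles with
$\ell_j\geq2$, we require $r_j(\xi)=\tau^m\rho_j$.

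At $\tau=0$ the second group of equations does not involve $b$, and its
differentials are independent by transversality. The first group has independent
differentials in $b$. By the implicit function theorem there is a solution for
small $\tau\neq0$, and $\tau^{-km}\xi$ has invariants $(\mu,R)$. It is
primitive, since outside small discs its roots have the same monodromy as those
of $\xi^\flat$.

In case b), let $\xi^\flat$ be a holomorphic abelian differential with simple
zeros, which exists by Bertini's theorem. Add $w'-w$ to the divisor, where $w$
is a fixed unmarked point and $w'$ varies near $w$. The $2g-2$ zeros together
with $w'$ make the Abel--Jacobi map a submersion. So the argument above applies,
with no equation in the second group. The resulting differential has the
prescribed residues, whose sum is zero, and at most one further simple pole, at
$w$. By the residue theorem that pole is absent, so $w'=w$.
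\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}
Case iii) is Proposition~\ref{prop:gather}\,b).

Case ii) is Proposition~\ref{prop:gather}\,a), unless all $p$ poles are simple.
In that case assign $m_i-1$ poles to each zero. There remain
\[
p-\sum_{i\in\cZ}(m_i-1)=n-(2g-2)
\]
poles, which we assign to distinct zeros. Then $\mu^\flat=(1,\dots,1)$, and
Lemma~\ref{lem:small}\,b) applies.

For case i), we may assume that we are in neither of the previous cases. The
number of orders not divisible by $k$ cannot be one, so it is zero or two. Hence
at least $7g-4$ orders are positive multiples of $k$. If $R=0$, we conclude by
Proposition~\ref{prop:zero}.

Otherwise $k\geq2$. Assign the poles of order $-k$ one at a time, as long as
possible, under two constraints. A zero of order divisible by $k$ must keep
$m_i^\flat\geq k$, and any other zero must keep $m_i^\flat>-k$. If all these
poles get assigned, then $\mu^\flat$ satisfies the hypothesis of
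Proposition~\ref{prop:zero}.

If some are left, then every zero of order divisible by $k$ has reached order
$k$, and every other order is negative. Since the total order is positive, there
are more zeros of order $k$ than unassigned poles. We assign the remaining poles
to distinct zeros of order $k$. Then $\mu^\flat$ satisfies the hypothesis of
Lemma~\ref{lem:linear}.

In both situations $X$ carries a transverse primitive differential with
invariants $(\mu^\flat,0)$, and Lemma~\ref{lem:small}\,a) completes the proof.
\qed

\end{document}
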